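\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Unrectifiable subsets of non-$\sigma$-finite sets]{Unrectifiable subsets of non-$\sigma$-finite sets: metric spaces and smooth images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in any complete separable metric space, a Souslin set which is not $\HH^k$-$\sigma$-finite contains a compact purely unrectifiable set $F$ with $0<\HH^k(F)<\infty$. This removes the doubling and $\sigma$-compactness assumptions from a theorem of De Lellis and Fleschler. In $\R^n$ we obtain more: $F$ can be chosen so that every projection onto a $k$-plane, and indeed every $C^r$ image in $\R^k$ with $r>n/k$, is Lebesgue null. The latter statement is false for each $r<n/k$.
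\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to extend and sharpen the following theorem of De Lellis and Fleschler \cite{DF}: a Souslin set $E\subset\R^n$ which is not $\HH^k$-$\sigma$-finite contains a closed, purely $k$-unrectifiable set of positive and finite $\HH^k$ measure. The planar case goes back to Besicovitch \cite{Bes}, and \cite{DF} sketches an extension to $\sigma$-compact doubling metric spaces. Our first result requires nothing of the geometry of the ambient space.

A \emph{doubling gauge} is an increasing homeomorphism $h$ of $[0,\infty)$ with $h(2t)\le\Lambda h(t)$ for some constant $\Lambda$ and all $t$. We denote by $\HH^h$ the associated Hausdorff measure, and by $\HH^k$ the one with $h(t)=t^k$. Balls $B(x,t)$ are closed. A set $F$ is \emph{lacunary} if for every $x\in F$ and every $M\ge2$ there is $t\in(0,1/M)$ with $F\cap B(x,Mt)\subset B(x,t)$.

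\begin{theorem}\label{t:main}
Let $X$ be a complete separable metric space, $h$ a doubling gauge and $E\subset X$ a Souslin set which is not $\HH^h$-$\sigma$-finite. Then $E$ contains a compact lacunary set $F$ with $0<\HH^h(F)<\infty$. In particular $F$ is purely $m$-unrectifiable for every integer $m\ge1$.
\end{theorem}

A $\sigma$-finite Souslin set is exhausted, up to a null set, by compact subsets of finite measure. We therefore obtain the following criterion.

\begin{corollary}\label{c:main}
A Souslin subset of a complete separable metric space is $k$-rectifiable as soon as all its compact subsets of finite $\HH^k$ measure are.
\end{corollary}

This allows one to apply, to sets of unknown measure, metric rectifiability theorems which assume finite measure, such as that of Bate and Weigt \cite{BW}.

\begin{remark}
The remaining assumptions of Theorem \ref{t:main} cannot be dropped. An uncountable discrete space shows this for separability, and a Bernstein set for the Souslin property. For a suitable non-doubling gauge, Davies and Rogers \cite{DR} found a compact space of infinite measure with no subset of finite positive measure.
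\end{remark}

\begin{remark}
If $\mu(B(x,t))\le t^k$ for all balls and $\mu$ is supported in a compact lacunary set, then $\mu$ has lower $k$-density zero at every point of that set. Hence rectifiability cannot be tested only on Frostman measures of positive lower density. That restriction should be removed from the statement of \cite[Corollary 1.2]{DF}.
\end{remark}

\subsection{Projections and smooth images}
By the Besicovitch--Federer theorem, the Euclidean result of \cite{DF} says that \emph{almost every} projection of $F$ onto a $k$-plane is null. We show that the exceptional planes can be eliminated, and that the projections need not be linear. For non-integer $r$, the class $C^r$ consists of the maps whose derivatives of order $\lfloor r\rfloor$ are locally H\"older with exponent $r-\lfloor r\rfloor$.

\begin{theorem}\label{t:smooth}
Let $1\le k<n$ be integers and let $E\subset\R^n$ be a Souslin set which is not $\HH^k$-$\sigma$-finite. Then $E$ contains a compact lacunary set $F$ with $0<\HH^k(F)<\infty$ such that
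\[
\LL^k(f(F))=0\qquad\text{for every $r>n/k$ and every $f\in C^r(\R^n,\R^k)$.}
\]
\end{theorem}

Vitushkin, Ivanov and Melnikov \cite{VIM} (see also \cite{Kel}) constructed a planar set of positive length all of whose Lipschitz images in $\R$ are null. One may hope to find a set of this kind inside every $E$. This is not possible, and in fact the exponent $n/k$ is the correct one.

\begin{theorem}\label{t:sharp}
Let $1\le k<n$ be integers and $1\le r<n/k$. There is a compact set $E\subset\R^n$, not $\HH^k$-$\sigma$-finite, such that for every compact $F\subset E$ with $\HH^k(F)>0$ there is $f\in C^r(\R^n,\R^k)$ with $\LL^k(f(F))>0$.
\end{theorem}

We do not know what happens at the endpoint $r=n/k$.

\subsection{Earlier work and the method}
We keep the plan of \cite{DF}: find a measure of vanishing density on $E$, then spend the surplus to push its mass onto well separated pieces. In \cite{DF} the first step rests on theorems of Besicovitch, Davies, Rogers, and Sion and Sjerve \cite{Bes,Dav,Rog,SS}, and on a dyadic Frostman lemma. We derive it instead from Howroyd's theorem \cite{How} by a perfect set argument. Related families of disjoint subsets appear in \cite{Dav2,Zur}.

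The second step of \cite{DF} selects in each cube a subcube carrying a definite fraction of the mass, which is where doubling is used. We replace it with a random choice among pieces of different sizes, followed by the deletion of a few of them. The pieces are akin to the straight sets of \cite{Del}. The iteration is left to Baire's theorem, which was used for Besicovitch's theorem on subsets of finite measure in \cite{GR}. To handle all maps at once we combine nets with concentration inequalities, a familiar device for random fractals, cf.\ \cite{ShS}.

\section{Geometric preliminaries}

The last assertion of Theorem \ref{t:main} is a consequence of the following fact.

\begin{proposition}\label{p:lacunary}
If $F$ is a compact lacunary set, $A\subset\R^m$ and $f:A\to F$ is $L$-Lipschitz, then $\HH^m(f(A))=0$.
\end{proposition}

\begin{proof}
We may assume that $A$ is compact and $L>0$. Fix $\eps>0$ and a density point $y$ of $A$. For small $R$, every point of $B(y,R)$ is within $\eps R$ of $A$. Hence each $z\in A\cap B(y,R)$ is joined to $y$ by a chain in $A$ with steps at most $3\eps R$. The image of this chain has steps at most $t:=3\eps LR$.

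There are arbitrarily small $R$ for which $F\cap B(f(y),2t)\subset B(f(y),t)$. For these the image chain cannot leave $B(f(y),t)$, so $\diam f(A\cap B(y,R))\le6\eps LR$. By Vitali's theorem, disjoint balls of this kind with radii at most $1$ cover almost all of $A$. Thus $\HH^m_\infty(f(A))\le C\eps^m$, with $C$ independent of $\eps$.
\end{proof}

\section{Generalized Hausdorff measures}

We fix $X$ and $h$ as in Theorem \ref{t:main} and write $h(A):=h(\diam A)$. Measures denoted by Greek letters are finite and Borel, and $\mu|_A$ is the restriction of $\mu$ to $A$.

\begin{definition}
For $0<\delta\le\infty$, let $\omega_\mu(\delta)$ be the infimum of the constants $\omega$ such that $\mu(A)\le\omega h(A)$ for all Borel sets with $\diam A\le\delta$. We call $\mu$ \emph{thin} if $\omega_\mu(\delta)\to0$ as $\delta\downarrow0$.
\end{definition}

A thin measure vanishes on every $\HH^h$-$\sigma$-finite set. We shall need a converse, for which we use \cite[Corollary 7]{How}.

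\begin{lemma}[Howroyd]\label{l:Howroyd}
Every Souslin set $E\subset X$ with $\HH^h(E)>0$ contains a compact set of positive and finite $\HH^h$ measure.
\end{lemma}

We also recall that, with $\Theta(\lambda,x):=\limsup_{t\downarrow0}\lambda(B(x,t))/h(t)$, the $5r$-covering theorem gives
\begin{equation}\label{e:density}
\HH^h(\{\Theta(\lambda,\cdot)>T\})\le\Lambda^4\lambda(X)/T\qquad\text{for all }T>0.
\end{equation}

\begin{proposition}\label{p:thin}
A Souslin set $E\subset X$ which is not $\HH^h$-$\sigma$-finite contains a compact set $K$ which carries a nonzero thin measure.
\end{proposition}

\begin{proof}
For $T\in\mathbb N$ let $\mathcal A_T$ be the set of probability measures with $\mu(E)=1$ and $\omega_\mu(\infty)\le T$. The second condition can be tested on open sets, so it is closed in the weak topology. The first defines a Souslin set of measures by \cite[Theorem 29.26]{Kec}. Thus $\mathcal A_T$ is Souslin.

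Take a maximal disjoint family of compact sets $C\subset E$ with $0<\HH^h(C)<\infty$. It is uncountable, since otherwise Lemma \ref{l:Howroyd} would apply to the rest of $E$. For $\lambda=\HH^h|_C$, \eqref{e:density} shows that $\sup_t\lambda(B(x,t))/h(t)$ is finite $\lambda$-a.e. Restricting $\lambda$ to a set where this supremum is bounded and normalizing, we see that $C$ carries a member of some $\mathcal A_T$. Hence one $\mathcal A_T$ contains uncountably many mutually singular measures.

Let $\psi$ be a continuous map of a complete separable metric space $Y$ onto this $\mathcal A_T$. Let $Z\subset Y$ be an uncountable set of points with mutually singular images. After removing countably many points, $Z$ has no isolated points. The total variation norm is weakly lower semicontinuous, so
\[
O:=\{(y,y'):\|\psi(y)-\psi(y')\|>1\}
\]
is open. Every open set meeting $Z$ therefore contains the closures of two arbitrarily small open sets $Y_0,Y_1$ which meet $Z$ and satisfy $Y_0\times Y_1\subset O$. Iterating, we get a continuous family $\mu_z\in\mathcal A_T$, $z\in\{0,1\}^{\mathbb N}$, with $\|\mu_z-\mu_{z'}\|>1$ for $z\ne z'$.

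Let $\mu=\int\mu_z\,dz$, where $dz$ is the coin-tossing measure. Then $\mu(E)=1$. The Borel set $S=\{\Theta(\mu,\cdot)>0\}$ is $\sigma$-finite by \eqref{e:density}. If $\mu(S)=1$, then almost every $\mu_z$ is concentrated on $S$. Since $\mu_z\le T\HH^h$, these measures would form an uncountable $1$-separated subset of the separable space $L^1(\HH^h|_S)$, which is impossible. So $\mu(E\setminus S)>0$. By Egorov's theorem there is a compact $K\subset E$ with $\mu(K)>0$ on which $\mu(B(x,t))/h(t)\to0$ uniformly. The measure $\mu|_K$ is thin.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Let $K$ be given by Proposition \ref{p:thin}. In this section all measures are defined on $K$.

\subsection{Sampling a thin measure}
Let $\mu$ be thin and let $\delta$ be so small that $\omega_\mu(\delta)\le1/4$.

\begin{lemma}\label{l:pieces}
There are disjoint compact sets $U_1,\dots,U_N$ of positive measure, with diameters $\delta\ge d_1\ge\dots\ge d_N>0$, such that $\mu(K\setminus\bigcup U_i)\le\delta$ and
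\begin{equation}\label{e:straight}
\mu(A\cap U_i)\le2\,\frac{\mu(U_i)}{h(U_i)}\,h(A)\qquad\text{for all Borel sets }A.
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal disjoint family of compact sets of positive measure and diameter at most $\delta$ which satisfy \eqref{e:straight}. It is countable. Suppose that the complement $R$ of its union has positive measure. The supremum $\theta$ of $\mu(U)/h(U)$ over compact $U\subset R$ with $0<\diam U\le\delta$ is then positive and finite. By inner regularity, any such $U$ with ratio at least $\theta/2$ satisfies \eqref{e:straight}, contrary to maximality. So $\mu(R)=0$, and a large finite subfamily will do.
\end{proof}

Choose $x_i\in U_i$ and set
\[
m_i:=\tfrac14h(d_i),\qquad p_i:=\mu(U_i)/m_i\le1,\qquad\sigma_i:=p_i^{-1}\mu|_{U_i}.
\]
Thus $\sigma_i$ has mass $m_i$, and $\sigma_i(A)\le h(A)/2$ for all $A$. Let $S$ be the random set which contains each index $i$ independently with probability $p_i$.

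\begin{lemma}\label{l:key}
Let $M\ge2$. There are $t_1>0$, independent of $\delta$, and a random set $I\subset S$ such that $\sigma:=\sum_{i\in I}\sigma_i$ has the following properties.
\begin{itemize}
\item[(a)] $\dist(U_i,U_j)>M\max\{d_i,d_j\}$ for distinct $i,j\in I$.
\item[(b)] $\omega_\sigma(t_1)\le3/4$.
\item[(c)] As $\delta\downarrow0$, $\sum_{i\in S\setminus I}m_i\to0$ and $\int\varphi\,d\sigma\to\int\varphi\,d\mu$ in probability, for each $\varphi\in C(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $j$ \emph{crowded} if there is $i\in S$ with $i<j$ and $\dist(U_i,U_j)\le Md_i$. In that case $U_j\subset B(x_i,(M+2)d_i)$. By independence and the doubling of $h$, the expected sum of $m_j$ over the crowded $j\in S$ is at most
\[
\sum_ip_i\,\mu(B(x_i,(M+2)d_i))\le C\omega_\mu((2M+4)\delta)\sum_ip_im_i\le C\omega_\mu((2M+4)\delta)\,\mu(K),
\]
where $C=C(M,\Lambda)$. This tends to $0$ with $\delta$.

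Let $c=1/(8\Lambda)$ and fix $t_0>0$ with $\Lambda\omega_\mu(2t_0)\le c/2$. For $l\ge0$ define $t_{i,l}$ by $h(t_{i,l})=2^lh(d_i)$, and put
\[
Z_{i,l}:=\sum_{j\in S,\ j>i}\sigma_j(B(x_i,t_{i,l})).
\]
Call $i$ \emph{heavy} if $Z_{i,l}>c\,h(t_{i,l})$ for some $l$ with $t_{i,l}\le t_0$. For such $l$,
\[
\mathbb EZ_{i,l}\le\Lambda\omega_\mu(2t_{i,l})h(t_{i,l})\le\tfrac c2h(t_{i,l}),\qquad\operatorname{Var}Z_{i,l}\le m_i\,\mathbb EZ_{i,l},
\]
because $m_j\le m_i$ for $j>i$. Chebyshev's inequality gives
\[
\mathbb P(i\text{ is heavy})\le\frac{\Lambda}{c^2}\sum_{l\ge0}2^{-l}\,\omega_\mu\big(2\min\{t_0,h^{-1}(2^lh(\delta))\}\big).
\]
The right side does not depend on $i$ and tends to $0$ by dominated convergence. Being heavy is independent of the event $i\in S$. So the expected sum of $m_i$ over the heavy $i\in S$ tends to $0$ as well.

Let $I$ consist of the indices in $S$ which are neither crowded nor heavy. Then (a) and the first part of (c) hold. The variable $\sum_{i\in S}\int\varphi\,d\sigma_i$ has mean $\int_{\bigcup U_i}\varphi\,d\mu$ and variance at most $\|\varphi\|_\infty^2h(\delta)\mu(K)$, which gives the rest of (c).

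For (b), define $t_1$ by $2\Lambda h(t_1)=h(t_0)$ and let $t=\diam A\le t_1$. If $A$ meets at most one $U_i$ with $i\in I$, then $\sigma(A)\le h(t)/2$. Otherwise let $i\in I$ be the least index such that $U_i$ meets $A$. By (a) we have $t>d_i$, so $A\subset B(x_i,2t)$. Choose $l$ with $h(2t)\le h(t_{i,l})<2h(2t)$. Then $2t\le t_{i,l}\le t_0$, and since $i$ is not heavy,
\[
\sigma(A)\le\sigma_i(A)+Z_{i,l}\le\tfrac12h(t)+2c\Lambda h(t)=\tfrac34h(t).\qedhere
\]
\end{proof}

By (c) we can select outcomes, along a sequence $\delta\downarrow0$, for which $\sum_{S\setminus I}m_i\to0$ and $\sigma\to\mu$ weakly. We may require in addition any event whose probability tends to $1$. We call such a sequence a \emph{sampling} of $\mu$.

\subsection{A typical measure}
Let $\MM_0$ be the set of thin measures on $K$ with $\omega_\mu(\infty)<1$, and let $\MM$ be its weak closure. Every $\nu\in\MM$ satisfies $\nu(A)\le h(A)$ for all Borel $A$, and so $\nu\le\HH^h$. The space $\MM$ is compact and metrizable. Its open subset $\MM\setminus\{0\}$ is nonempty by Proposition \ref{p:thin}.

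\begin{lemma}\label{l:stay}
Let $\mu\in\MM_0$ and $0<\tau\le1$. Along a sampling $\sigma$ of $\tau\mu$, the measures $\nu=(1-\tau)\mu+\sigma$ converge to $\mu$ and eventually belong to $\MM_0$.
\end{lemma}

\begin{proof}
Each $\nu$ is bounded by a multiple of $\mu$, hence thin. By (b) there is $t_2>0$ such that $\omega_\nu(t_2)\le7/8$ along the whole sequence. Fix $\theta$ with $\max\{7/8,\omega_\mu(\infty)\}<\theta<1$. Suppose that infinitely many $\nu$ admit a closed set $A_\nu$ with $\nu(A_\nu)>\theta h(A_\nu)$. These sets have diameter larger than $t_2$. A subsequential Hausdorff limit $A$ then satisfies $\mu(A)\ge\theta h(A)>0$, a contradiction.
\end{proof}

For each integer $M\ge2$, let $\mathcal G_M$ be the set of $\nu\in\MM$ for which there are finitely many relatively open $V_i\subset K$ and numbers $s_i\in(0,1/M)$ with
\begin{gather*}
\diam V_i\le s_i,\qquad\dist(V_i,V_j)>Ms_i\quad(j\ne i),\\
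\sum_ih(s_i)<4h(K)+1,\qquad\nu\Big(K\setminus\bigcup_iV_i\Big)<2^{-M}.
\end{gather*}
This set is open. It is also dense. Indeed, apply Lemma \ref{l:stay} with $\tau=1$, note that $\sum_{i\in I}h(d_i)=4\sigma(K)\le4h(K)$, and enlarge slightly the sets $U_i$ and the numbers $d_i$, $i\in I$.

By Baire's theorem $\bigcap_M\mathcal G_M$ contains a nonzero measure. Theorem \ref{t:main} thus follows from Proposition \ref{p:lacunary} and the next lemma.

\begin{lemma}\label{l:typical}
For each nonzero $\nu\in\bigcap_M\mathcal G_M$ there is a compact lacunary $F\subset K$ with $0<\HH^h(F)<\infty$ and $\HH^h|_F\ll\nu$.
\end{lemma}

\begin{proof}
Let $V_i^M$ be sets which witness $\nu\in\mathcal G_M$, and put $G=\bigcap_{M\ge M_0}\bigcup_iV_i^M$. For large $M_0$ we have $\nu(G)>0$. By construction $G$ is lacunary and $\HH^h(G)\le4h(K)+1$. Write $\nu|_G=\theta\,\HH^h|_G$ and take for $F$ a compact subset of $G\cap\{\theta>0\}$ of positive measure.
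\end{proof}

\section{Proof of Theorem \ref{t:smooth}}

We keep the notation of the previous section, with $h(t)=t^k$. The following statement holds in any compact metric space $K$.

\begin{proposition}\label{p:entropy}
Let $\Pi\subset C(K,\R^k)$ be a compact family of $1$-Lipschitz maps, and let $N(t)$ be the least size of a $t$-net of $\Pi$ in the uniform norm. Assume that
\begin{equation}\label{e:entropy}
\sum_{l\ge1}2^{-kl}\log N(2^{-l})<\infty.
\end{equation}
Then, for all $\nu$ in a residual subset of $\MM$, the measure $f_\#\nu$ is singular to $\LL^k$ for every $f\in\Pi$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
The unit ball of $C^r$ on a cube of $\R^n$ satisfies $\log N(t)\le Ct^{-n/r}$, by a theorem of Kolmogorov and Tikhomirov \cite{KT}. Fix a cube containing $K$. If $r>n/k$, the uniform closure of a small multiple of this ball, restricted to $K$, satisfies the assumptions of Proposition \ref{p:entropy}. Letting $r$ run through the rationals larger than $n/k$, we find a nonzero $\nu\in\bigcap_M\mathcal G_M$ such that $f_\#\nu$ is singular for all the maps in the theorem.

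Let $F$ be given by Lemma \ref{l:typical}. For each such $f$ there is a Lebesgue null set $Z$ with $\HH^k(F\setminus f^{-1}(Z))=0$. As $f$ is Lipschitz on $F$, the set $f(F)$ is null.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:entropy}]
Let $\LL$ be Lebesgue measure on $\R^k$, normalized so that $\LL(B(y,t))=t^k$. For each $H\in\mathbb N$ we shall find $\eps=\eps(H,k)\in(0,1)$ such that, for every $a\in[1/H,H]$ and every open ball $B\subset\R^k$, the set
\[
\mathcal N:=\{\nu\in\MM:\ |f_\#\nu-a\LL|(3B)\le\eps\LL(B)\text{ for some }f\in\Pi\}
\]
is nowhere dense. This suffices: if some $f_\#\nu$ is not singular, Lebesgue's differentiation theorem places $\nu$ in one of these sets with $a$ and $B$ rational.

The set $\mathcal N$ is closed, because $\Pi$ is compact and total variation on open sets is lower semicontinuous. Suppose that its interior contains some $\mu\in\MM_0$. Put $v=\LL(B)$ and fix $\gamma>0$ with $H((1+2\gamma)^k-1)\le1/32$. Then also $H(1-(1-2\gamma)^k)\le1/32$. Constants $C$ below depend only on $H$ and $k$, and $o(1)$ refers to $\delta\downarrow0$. We sample $\tau\mu$, where $\tau=\tau(H,k)\in(0,1)$ will be chosen later, and we assume $\eps\le\tau$.

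\medskip\emph{Step 1: choice of the sampling.} Say that $i$ \emph{passes for} $g\in\Pi$ if
\[
g(x_i)\in B\quad\text{and}\quad(1-\tau)\,g_\#\mu\big(B(g(x_i),d_i)\big)\ge(a-\tfrac18)d_i^k.
\]
This condition does not involve the random set $S$. Let $\Pi_l$ be a minimal $\gamma2^{-l-1}$-net of $\Pi$. Let $J_l(g)$ be the set of indices with $2^{-l-1}<d_i\le2^{-l}$ which pass for $g$.

Since $1-e^{-x}\ge x/2$ on $[0,1]$, for $J=J_l(g)$ we have
\[
\mathbb E\exp\Big(-2^{kl}\sum_{i\in S\cap J}m_i\Big)\le\exp\Big(-2^{kl-1}\sum_{i\in J}p_im_i\Big),\qquad p_im_i=\tau\mu(U_i).
\]
Markov's inequality shows that, outside an event of probability $e^{-l}$,
\begin{equation}\label{e:concentration}
\sum_{i\in S\cap J_l(g)}m_i\ge\frac\tau2\sum_{i\in J_l(g)}\mu(U_i)-2^{-kl}(l+\log|\Pi_l|)\qquad\text{for all }g\in\Pi_l.
\end{equation}
Only those $l$ with $2^{-l-1}<\delta$ occur. So we can choose a sampling for which \eqref{e:concentration} holds for all of them.

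By Lemma \ref{l:stay}, $\nu=(1-\tau)\mu+\sigma$ lies in $\mathcal N$ for small $\delta$. Let $f\in\Pi$, depending on $\delta$, witness this. Choose $g_l\in\Pi_l$ within $\gamma2^{-l-1}$ of $f$ and put $J=\bigcup_lJ_l(g_l)$. Summing \eqref{e:concentration} and using \eqref{e:entropy}, we get
\begin{equation}\label{e:fair}
\sum_{i\in I\cap J}m_i\ge\frac\tau2\sum_{i\in J}\mu(U_i)-o(1).
\end{equation}
We write
\[
b=(1-\tau)f_\#\mu,\qquad s=f_\#\sigma,\qquad\lambda=b+s,\qquad e=|\lambda-a\LL|\big|_{3B},
\]
so that $e$ has mass at most $\eps v$. As $\sigma-\tau\nu\to0$ weakly and $\Pi$ is compact, testing with a cutoff function gives $s(2B)\le\tau\lambda(3B)+o(1)$. Hence $s(2B)\le C\tau v$ for small $\delta$.

\medskip\emph{Step 2: the left side of \eqref{e:fair} is small.} For $i\in I\cap J$, the ball $B_i=B(f(x_i),(1+2\gamma)d_i)$ lies in $2B$ and contains $f(U_i)$. We have $b(B_i)\ge(a-\frac18)d_i^k$ and $s(B_i)\ge\frac14d_i^k$, whereas $a\LL(B_i)\le(a+\frac1{32})d_i^k$. Thus $e(B_i)\ge\LL(B_i)/32$. By Vitali's covering lemma, the union $W$ of these balls has $\LL(W)\le C\eps v$. Therefore
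\begin{equation}\label{e:upper}
\sum_{i\in I\cap J}m_i\le\lambda(W)\le H\LL(W)+\eps v\le C\eps v.
\end{equation}

\emph{Step 3: the right side of \eqref{e:fair} is large.} Let $i\notin J$ be such that $f(U_i)$ meets $\frac12B$. For small $\delta$ it is the second condition in the definition of passing which fails, and so
\[
b\big(B(f(x_i),(1-2\gamma)d_i)\big)<(a-\tfrac18)d_i^k.
\]
Since $a\LL\le b+s+e$ on $3B$, the ball $B_i'=B(f(x_i),d_i)\subset B$ satisfies $(s+e)(B_i')\ge\LL(B_i')/16$. By Vitali's lemma again, the union $W'$ of these balls has $\LL(W')\le C\tau v$, whence $b(W')\le\lambda(W')\le C\tau v$. Every point of $f^{-1}(\frac12B\setminus W')$ lies either in some $U_i$ with $i\in J$ or in no $U_i$ at all. Consequently
\[
\sum_{i\in J}\mu(U_i)\ge b(\tfrac12B)-b(W')-o(1)\ge(2^{-k}H^{-1}-C\tau)v-o(1).
\]
Fix $\tau$ so that the last bracket is at least $2^{-k-1}H^{-1}$. Then \eqref{e:fair} and \eqref{e:upper} give $C\eps\ge2^{-k-2}H^{-1}\tau$, which is false for $\eps$ small enough.
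\end{proof}

\section{Proof of Theorem \ref{t:sharp}}

Let $\pi:\R^n\to\R^k$ be the projection onto the first $k$ coordinates. The map $f$ will be a perturbation of $\pi$ which translates the cubes of a Cantor construction. At each scale only a tiny part of $E$ has critical size. The rest consists of very light cubes, and we move these so as to cancel the fluctuations of density caused by the critical part.

Fix $r<r'<n/k$. Fix $\gamma$, the reciprocal of a positive integer, and $P\in\mathbb N$ such that
\[
k(1+3\gamma)\le n/r',\qquad(1+\gamma)^P\gamma/2\ge n(1+\gamma).
\]
Constants $C$ depend only on these data. A \emph{$\rho$-box} is a half-open dyadic cube of side $\rho$ in $\R^k$, and $A_\rho$ denotes averaging over $\rho$-boxes. All scales are chosen so that the side lengths of the boxes used below are powers of $2$.

\subsection{The set}
Let $Q\subset\R^n$ be a closed cube with center $x_Q$, side $\ell(Q)$ and weight $\mu(Q)\le1$. To \emph{split} $Q$, we cut it into $N^n$ cells of side $s=\ell(Q)/N$ and put in each cell one \emph{child}. This is a closed cube of side $\ell\le s/4$ and weight $\mu(Q)N^{-n}$, centered in the concentric cell of side $s/2$.

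We choose the centers so that those of the $N^{n-k}$ cells in a column project to distinct points of a grid. The projected centers can thus be made $C^{-1}\ell(Q)N^{-n/k}$-separated. Hence, for every cube $D\subset\R^k$ of side $\rho\ge\ell(Q)N^{-n/k}$,
\begin{equation}\label{e:even}
\sum_{R\text{ child of }Q,\ \pi(x_R)\in D}\mu(R)\le C\,\frac{\mu(Q)}{\ell(Q)^k}\,\rho^k.
\end{equation}

The construction proceeds in rounds $j=1,2,\dots$, starting from $[0,1]^n$ with weight $1$. In round $j$ we use two kinds of splitting \emph{at scale $\rho$}.
\begin{itemize}
\item \emph{Ordinary}: $\ell=\rho^{1+2\gamma}$ and $\rho^{1/r'}\le s\le2\rho^{1/r'}$. We require $\rho^{\gamma/2}\le\ell(Q)^n$. Then the children satisfy
\begin{equation}\label{e:ordinary}
\mu(R)\le2^n\rho^{n/r'}\ell(Q)^{-n}\le2^n\rho^{\gamma/2}\ell(R)^k.
\end{equation}
\item \emph{Critical}: $\ell=\rho^{1+\gamma}$, and $N$ is the least integer with $\mu(Q)N^{-n}\le\ell^k/j$. We take $\rho$ small in terms of $Q$ and $j$. The children, called \emph{critical cubes}, satisfy
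\begin{equation}\label{e:critical}
2^{-n}\ell(R)^k/j\le\mu(R)\le\ell(R)^k/j.
\end{equation}
\end{itemize}
For small $\rho$, in both cases $s\ge\rho^{1/r'}\ge4\ell$ and $\rho\ge\ell(Q)N^{-n/k}$. For a critical splitting this is because $s$ is comparable to $\ell^{k/n}$, with constants depending on $Q$ and $j$.

Let $\eps_j$ be $2^{-j}$ times the least weight of a cube present at the start of round $j$. The round has four parameters, chosen in the following order: a small rational $p\in(0,1/2)$; an integer $T$ with $(1-p)^T\le2^{-j-1}$; a large power of two $M$; and a small $\eta_j\le2^{-j}$. The requirements on $p$, $M$ and $\eta_j$ will appear below. Each freely chosen scale of the round is at most $\eta_j$ and much smaller than all earlier scales and side lengths.

The round begins with an ordinary splitting of all cubes at a common scale. The following \emph{cycle} is then performed $T$ times.
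\begin{itemize}
\item[(A)] Perform an ordinary splitting of all cubes at a common scale $\rho_0$, and label the children. Among the children of each cube, every \emph{active} label $m\in\{1,\dots,M\}$ has proportion $\theta_m=p/M$, and every \emph{passive} label $\chi\in\{0,\dots,P-1\}^M$ has proportion $\theta_\chi=(1-p)P^{-M}$. (Take $N$ suitably divisible.) Labels are inherited until the end of the cycle.
\item[(B)] For $m=1,\dots,M$ in turn, choose a scale $\rho_m$ and put $\rho_{m,q}=\rho_m^{(1+\gamma)^q}$ for $0\le q\le P$. The cubes with label $m$ undergo a critical splitting at scale $\rho_m$, followed by an ordinary one at scale $\rho_{m,P}$; this is allowed by the choice of $P$. The cubes with a passive label $\chi$ undergo an ordinary splitting at scale $\rho_{m,\chi_m}$.
\end{itemize}

The weights define a probability measure $\mu$ on the limit Cantor set. Let $E$ be the compact set of points which lie, for every $j$, in a critical cube of round $j$. Then $\mu(E)\ge1-\sum_j2^{-j-1}=1/2$.

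For small $\eta_j$, all cubes of round $j$ satisfy $\mu(Q)\le\ell(Q)^k/j$. Given $x$ in the Cantor set and a small $t$, let $Q$ be the last cube containing $x$ with $\ell(Q)\ge t$, and let $j$ be its round. The ball $B(x,t/2)$ meets the Cantor set only inside $Q$, and it meets at most $C(1+t/s)^n$ children of $Q$. So its measure is at most
\[
Ct^k/j+C\mu(Q)(t/\ell(Q))^n\le Ct^k/j.
\]
Thus $\mu$ is thin, and $E$ is not $\HH^k$-$\sigma$-finite.

\subsection{Moving the cubes}
Let $F\subset E$ be compact with $\HH^k(F)>0$. By Frostman's lemma \cite[Theorem 8.8]{Mat}, $F$ carries a nonzero measure $\nu$ with $\nu(Q)\le\ell(Q)^k$ for all cubes. If $Q$ is a cube of round $j$, then $E\cap Q$ is covered by disjoint critical cubes of round $j+1$ contained in $Q$. By \eqref{e:critical},
\begin{equation}\label{e:numu}
\nu(Q)\le2^n(j+1)\mu(Q).
\end{equation}
Choose $j_0\ge2$ with $2^{1-j_0}+1/j_0<\nu(E)$. Choose a cube $Q_0$, present at the start of round $j_0$, with $\nu(Q_0)\ge\nu(E)\mu(Q_0)$.

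We set $v_{Q_0}=0$ and assign to each descendant $Q$ of $Q_0$ a vector $v_Q\in\R^k$, or equivalently a position $y_Q=\pi(x_Q)+v_Q$. Some cubes will be \emph{discarded} together with their descendants. Any vector not yet assigned to these is set equal to that of the parent. The \emph{loss} is the $\nu$-mass of the discarded cubes.

If $R$ is a child of $Q$ in a splitting at scale $\rho$, let $D^*(R)$ be the $\rho$-box containing $\pi(x_R)+v_Q$. We shall always have $y_R\in D^*(R)$, so that
\begin{equation}\label{e:shift}
|v_R-v_Q|\le C\rho.
\end{equation}
If the splitting is ordinary, we first allot to $R$ a $\rho^{1+\gamma}$-box $D(R)\subset D^*(R)\cap[0,1)^k$. We choose $y_R\in D(R)$ only when $R$ is split in turn. For a family $\mathcal R$ of cubes put
\[
u^*_{\mathcal R}:=\sum_{R\in\mathcal R}\nu(R)\frac{\mathbf 1_{D^*(R)}}{|D^*(R)|},\qquad u_{\mathcal R}:=\sum_{R\in\mathcal R}\nu(R)\frac{\mathbf 1_{D(R)}}{|D(R)|}.
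\]
We call $u_{\mathcal R}$ the \emph{profile} of $\mathcal R$.

\begin{lemma}\label{l:smear}
Let $\mathcal Q$ be a disjoint family of cubes produced by ordinary splittings in round $j$, with allotted boxes, all of which are split next at the same scale $\rho$. Let $\mathcal R$ be a family of their children, and put
\[
u:=\sum_{Q\in\mathcal Q}\nu\Big(Q\cap\bigcup\mathcal R\Big)\frac{\mathbf 1_{D(Q)}}{|D(Q)|}.
\]
If the $y_Q$ are independent and uniformly distributed in $D(Q)$, then $\mathbb E\|u^*_{\mathcal R}-u\|_1\le Cj\eta_j^{\gamma/4}$.
\end{lemma}

\begin{proof}
For a child $R$ of $Q$, the point $\pi(x_R)+v_Q$ is uniformly distributed in a translate of $D(Q)$ by at most $C\ell(Q)$. This is at most $C\eta_j^\gamma$ times the side of $D(Q)$. Since $D(Q)$ is a union of $\rho$-boxes, we get $\|\mathbb Eu^*_{\mathcal R}-u\|_1\le C\eta_j^\gamma$.

The contributions of different $Q$ to $u^*_{\mathcal R}$ are independent. By \eqref{e:even}, \eqref{e:ordinary} and \eqref{e:numu}, each is bounded by $Cj\eta_j^{\gamma/2}$. Hence $\operatorname{Var}u^*_{\mathcal R}\le Cj\eta_j^{\gamma/2}\,\mathbb Eu^*_{\mathcal R}$ pointwise. We conclude by the Cauchy--Schwarz inequality, as all functions are supported in a fixed bounded set and $\nu(E)\le1$.
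\end{proof}

\begin{lemma}\label{l:fill}
Let $\mathcal R$ be produced by ordinary splittings at scale $\rho$. Let $w\ge0$ be constant on $\rho^{1+\gamma}$-boxes and vanish outside $[0,1)^k$. With a loss of at most $\|(u^*_{\mathcal R}-A_\rho w)_+\|_1+\rho^\gamma$, boxes can be allotted so that the profile of the remaining cubes is at most $w$.
\end{lemma}

\begin{proof}
In each $\rho$-box, allot cubes to sub-boxes $D$ as long as this is possible without exceeding the quota $\int_Dw$, and discard the others. If a cube is left over, every sub-box is filled to within $\max\nu(R)\le\rho^{k(1+2\gamma)}$ of its quota. There are $\rho^{-k(1+\gamma)}$ sub-boxes in $[0,1)^k$.
\end{proof}

Together, the two lemmas show that for an ordinary splitting at scale $\rho$:
\begin{equation}\label{e:move}
\text{if $u\le A_\rho w$, we can obtain a profile $\le w$ with loss $Cj\eta_j^{\gamma/4}$.}
\end{equation}
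We can do this for all labels in (A) simultaneously, by adding the expected errors.

By \eqref{e:even} and \eqref{e:numu} there is a constant $C_0\ge1$ such that $u^*\le C_0$ for the children of $Q_0$, and also for the children of any single critical cube. Put $H=4PC_0$. We claim that the following property can be maintained:
\begin{equation}\label{e:invariant}
\text{before and after each cycle, the remaining cubes have profile at most $H$.}
\end{equation}
For the opening splitting of round $j_0$ use Lemma \ref{l:fill}, and for that of a later round use \eqref{e:move}, both with $w=H\mathbf 1_{[0,1)^k}$. The loss in the latter case is charged to the preceding round. It remains to treat one cycle of round $j$. Call a cube \emph{light} if $\nu(Q)<\mu(Q)/j$. All functions below are defined on $[0,1)^k$ and extended by zero.

\medskip\emph{Step 1: separating the active labels.} Discard the light cubes present at the start of the cycle. Let $u_\alpha$ be the function $u$ of Lemma \ref{l:smear} for the children with label $\alpha$ in (A). These functions are constant on $\rho_0$-boxes, and $\sum_\alpha u_\alpha\le H$. By \eqref{e:numu}, and since no parent is light,
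\begin{equation}\label{e:spread}
u_\alpha\le Cj^2\theta_\alpha.
\end{equation}
Add one and the same nonnegative function to all the $u_\chi$, so that $\sum_\alpha u_\alpha=H$. The bound \eqref{e:spread} persists. We choose $p$ so small that it gives $Mu_m\le2^{-n}j^{-2}$ for all $m$.

Partition $[0,1)^k$ into sets $\Omega_1,\dots,\Omega_M$, each a union of $\rho_0^{1+\gamma}$-boxes which fills the fraction $1/M$ of every $\rho_0$-box. Define
\[
w_m:=Mu_m\mathbf 1_{\Omega_m},\qquad w_\chi:=u_\chi\,\frac{H-\sum_mw_m}{H-\sum_mu_m}.
\]
Then $A_{\rho_0}w_\alpha=u_\alpha$, $\sum_\alpha w_\alpha=H$ and $\sum_\chi w_\chi\ge H/2$. By \eqref{e:move} we arrange that each label $\alpha$ has profile at most $w_\alpha$.

On a given $\rho_0$-box, the numbers $u_\chi/\sum_{\chi'}u_{\chi'}$ form a probability distribution on $\{0,\dots,P-1\}^M$. By \eqref{e:spread}, its density with respect to the uniform distribution is at most $Cj^2$. For fixed $q$, the functions $\mathbf 1_{\{\chi_m=q\}}-1/P$, $1\le m\le M$, are orthogonal for the uniform distribution. By Bessel's inequality, all but $Cj^2$ values of $m$ are \emph{good} for this box, meaning that each event $\{\chi_m=q\}$ has probability at least $1/(2P)$.

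Let $G_m$ be the part of $\Omega_m$ lying in the $\rho_0$-boxes for which $m$ is good. Then
\begin{equation}\label{e:phases}
W_{m,q}:=\sum_{\chi:\ \chi_m=q}w_\chi\ge\frac H{4P}=C_0\quad\text{on }G_m,\qquad0\le q<P.
\end{equation}
Discard the cubes of label $m$ whose boxes are not in $G_m$, and replace $w_m$ by $w_m\mathbf 1_{G_m}$. The total loss is at most $\sum_m|\Omega_m\setminus G_m|\le Cj^2/M$.

\medskip\emph{Step 2: the active cubes.} Apply Lemma \ref{l:smear} to the critical splitting of label $m$, whose children have side $\ell=\rho_m^{1+\gamma}$. Discard the light children. Then discard further children, one at a time in each $\rho_m$-box, until $u^*\le w_m$. The second operation loses at most $Cj\eta_j^{\gamma/4}+\rho_m^{k\gamma}$, because each child has mass at most $\ell^k$.

By \eqref{e:critical}, each remaining child has mass at least $2^{-n}j^{-2}\ell^k$. Since $w_m\le2^{-n}j^{-2}$, at most $(\rho_m/\ell)^k$ of them belong to any one $\rho_m$-box. We can therefore take their positions $y_R\in D^*(R)$ to be the centers of distinct $\ell$-boxes. Let $g_m$ be the function $u^*$ of their children. It is constant on $\rho_{m,P}$-boxes, and
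\begin{equation}\label{e:g}
0\le g_m\le C_0,\qquad A_{\rho_m}g_m\le w_m.
\end{equation}
By Lemma \ref{l:fill}, label $m$ ends the cycle with profile at most $g_m$, with a further loss of at most $\eta_j^\gamma$.

\medskip\emph{Step 3: the passive cubes.} For $0\le q<P$ let $\Delta_{m,q}:=A_{\rho_{m,q+1}}g_m-A_{\rho_{m,q}}g_m$. By \eqref{e:g}, $\Delta_{m,q}$ vanishes outside $G_m$ and $|\Delta_{m,q}|\le C_0$. Define
\[
w_\chi^m:=w_\chi\Big(1-\sum_{i\le m}\frac{\Delta_{i,\chi_i}}{W_{i,\chi_i}}\Big),\qquad0\le m\le M,
\]
where the $i$-th quotient is zero outside $G_i$. These functions are nonnegative by \eqref{e:phases}, since the $G_i$ are disjoint. For $m\ge1$ and $\rho=\rho_{m,\chi_m}$, the function $w_\chi^m$ is constant on $\rho^{1+\gamma}$-boxes, and $A_\rho w_\chi^m=w_\chi^{m-1}$.

Applying \eqref{e:move} for $m=1,\dots,M$, we arrange that label $\chi$ ends the cycle with profile at most $w_\chi^M$. Since $\sum_q\Delta_{m,q}=g_m-A_{\rho_m}g_m$, the total profile is at most
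\[
\sum_\chi w_\chi^M+\sum_mg_m=\sum_\chi w_\chi+\sum_mA_{\rho_m}g_m\le\sum_\alpha w_\alpha\le H.
\]
This proves \eqref{e:invariant}.

\subsection{Conclusion}
Apart from light cubes, the loss charged to round $j$ is at most
\[
CTj^2/M+C(j,T,M)\,\eta_j^{\gamma/4}.
\]
We choose $M$ and then $\eta_j$ so that this is at most $\eps_j$. None of these choices depends on $\nu$. We have $\sum_{j\ge j_0}\eps_j\le2^{1-j_0}\mu(Q_0)$. The discarded light cubes are disjoint, so their total mass is at most $\mu(Q_0)/j_0$. By the choice of $j_0$ and $Q_0$, the set $L$ of points of $F\cap Q_0$ which are never discarded has $\nu(L)>0$.

For each descendant $R$ of $Q_0$, produced at scale $\rho$ from its parent $\hat R$, choose a smooth function $\phi_R$ equal to $1$ on $R$, supported in the interior of its cell, with $\|\phi_R\|_{C^r}\le Cs^{-r}\le C\rho^{-r/r'}$. Set
\[
f:=\pi+\sum_R(v_R-v_{\hat R})\,\phi_R.
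\]
Cubes produced at the same scale are not nested, so the corresponding terms have disjoint supports. By \eqref{e:shift} their sum has $C^r$ norm at most $C\rho^{1-r/r'}$. The scales are powers of $2$, so $f\in C^r$.

If $x\in L$ lies in the cube $Q$ at the end of round $j$, then $f(x)$ is within $C\eta_j$ of $D(Q)$, a box of side at most $\eta_j$. Letting $j\to\infty$ in \eqref{e:invariant}, we get
\[
\int_L\varphi\circ f\,d\nu\le H\int\varphi\,d\LL^k
\]
for all nonnegative $\varphi\in C_c(\R^k)$. Hence $\LL^k(f(F))\ge\nu(L)/H>0$. \qed

\end{document}
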